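\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{\textbf{H\arabic{assumption}}}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\W}{\mathbf{W}_2}
\newcommand{\De}{\mathrm{d}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[Hessian stability for entropic potentials via Gaussian smoothing]{A short proof of Hessian stability for entropic potentials via Gaussian smoothing}
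\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greco and Tamanini used the stochastic analysis of Schr\"odinger bridges to prove that the gradient and the Hessian of entropic potentials are stable under Wasserstein perturbations of a marginal. We give a short static proof of their theorem. It combines an identity between four relative entropies with Talagrand's inequality, which we apply after adding Gaussian noise to the conditional laws of the entropic plans. The estimates are dimension-free and require no absolute continuity between the two target marginals. Up to numerical factors, the constants are never larger than the original ones.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$. The entropic optimal transport problem between $\rho,\mu\in\cP_2(\R^d)$ is
\[
\min_{\pi\in\Pi(\rho,\mu)}\ \int\frac{|x-y|^2}{2}\,\De\pi+T\,\scrH(\pi|\rho\otimes\mu)\,,
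\]
where $\Pi(\rho,\mu)$ is the set of couplings and $\scrH$ is the relative entropy. Greco and Tamanini \cite[Theorem 1.1]{GT25} showed that, when $\mu$ is replaced by another measure $\nu$, the changes in the gradient and in the Hessian of the dual solution are controlled by $\W(\mu,\nu)$. The purpose of this paper is to prove their theorem without stochastic calculus, third derivatives or approximation of the marginals.

\medskip

We keep the notation of \cite{GT25}. Let $p_t$ be the density of the Gaussian law $\cN_t=\cN(0,t\,\mathrm{Id})$, let $\cN_0=\delta_0$, and put $P_tf=f*\cN_t$. Suppose that $\rho=e^{-U_\rho}\De x$ and $\mu=e^{-U_\mu}\De y$. The minimizer is unique and has the form
\[
\pi^\mu(\De x\,\De y)=p_T(x-y)\,e^{-\varphi^\mu(x)-\psi^\mu(y)}\,\De x\,\De y\,.
\]
The functions $\varphi^\mu,\psi^\mu$, with values in $(-\infty,+\infty]$, are the \emph{entropic potentials}. For $t\in[0,T]$ set
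\[
\varphi^\mu_t=-\log P_{T-t}\,e^{-\varphi^\mu}\,,\qquad \psi^\mu_t=-\log P_{T-t}\,e^{-\psi^\mu}\,.
\]
The marginal constraints then become the Schr\"odinger system
\begin{equation}\label{eq:system}
\varphi^\mu=U_\rho-\psi^\mu_0\,,\qquad\psi^\mu=U_\mu-\varphi^\mu_0\,.
\end{equation}
Moreover $\psi_0^\mu\in\rmL^1(\rho)$ and $\varphi^\mu_0\in\rmL^1(\mu)$. Conversely, a coupling of the above product form is the minimizer, and it determines the potentials up to additive constants. These standard facts can be found in \cite[Theorem 4.2]{Nut21}.

We write $\nabla^2h\geq\alpha$ if $h-\frac\alpha2|\cdot|^2$ is convex, the value $+\infty$ being allowed. In that case we call $e^{-h}$ \emph{$\alpha$-log-concave}. There are two assumptions, and the second does not involve $\mu$.

\begin{assumption}\label{H1}
The measures $\rho,\mu,\nu\in\cP_2(\R^d)$ have Lebesgue densities.
\end{assumption}

\begin{assumption}\label{H2}
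There are $\Lambda,\Gamma\in(0,\infty)$ such that
\begin{itemize}
\item[(a)] $\varphi^\nu_0$ is finite on $\R^d$ and $\nabla^2\varphi_0^\nu\geq\dfrac{1-\Lambda}{T}$;
\item[(b)] $\nabla^2\psi^\nu_t\geq\dfrac{T}{\Gamma t^2}-\dfrac1t$ for at least one $t\in(0,T]$.
\end{itemize}
\end{assumption}

\begin{remark}
The number $\Lambda$ is the semiconcavity parameter $\Lambda(\varphi^\nu_0)$ of \cite{GT25}. The constants in that paper also involve lower bounds on $\nabla^2\psi_t^\nu$ over an interval of times, and may be infinite. Whenever they are finite, \ref{H2} holds (Proposition~\ref{prop:compare}). So \ref{H2} is not an additional restriction. The finite entropy assumptions of \cite{GT25} and the condition $\mu\ll\nu$ are not needed here.
\end{remark}

As in \cite{GT25}, derivatives of $\varphi^\mu-\varphi^\nu$ mean those of $\psi^\nu_0-\psi^\mu_0$, see \eqref{eq:system}, and matrices are measured in the Hilbert--Schmidt norm.

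\begin{theorem}\label{thm:main}
Assume \ref{H1} and \ref{H2}, and let $L=1+2\sqrt{\Lambda\Gamma}$. Then
\begin{align}
\|\nabla\varphi^\mu-\nabla\varphi^\nu\|_{\rmL^2(\rho)}&\leq\frac LT\,\W(\mu,\nu)\,,\label{eq:grad}\\
\|\nabla^2\varphi^\mu-\nabla^2\varphi^\nu\|_{\rmL^1(\rho)}&\leq\frac{2\sqrt\Gamma\,L}{T^{3/2}}\,\W(\mu,\nu)+\frac{L^2}{T^2}\,\W^2(\mu,\nu)\,.\label{eq:hess}
\end{align}
In the following two settings \ref{H1} alone suffices.
\begin{itemize}
\item If $\supp\rho,\supp\nu\subseteq B_R(0)$ and $R^2\geq T$, then
\begin{align*}
\|\nabla\varphi^\mu-\nabla\varphi^\nu\|^2_{\rmL^2(\rho)}&\leq\frac{25R^4}{T^4}\,\W^2(\mu,\nu)\,,\\
\|\nabla^2\varphi^\mu-\nabla^2\varphi^\nu\|_{\rmL^1(\rho)}&\leq\frac{20R^3}{T^3}\,\W(\mu,\nu)+\frac{25R^4}{T^4}\,\W^2(\mu,\nu)\,.
\end{align*}
\item If $\nabla^2U_\rho\geq\alpha_\rho$ and $\nabla^2U_\nu\geq\alpha_\nu$ with $0<\alpha_\rho,\alpha_\nu\leq T^{-1}$, then
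\begin{align*}
\|\nabla\varphi^\mu-\nabla\varphi^\nu\|^2_{\rmL^2(\rho)}&\leq\frac{9}{\alpha_\rho\alpha_\nu T^4}\,\W^2(\mu,\nu)\,,\\
\|\nabla^2\varphi^\mu-\nabla^2\varphi^\nu\|_{\rmL^1(\rho)}&\leq\frac{6}{\alpha_\nu\sqrt{\alpha_\rho}\,T^3}\,\W(\mu,\nu)+\frac{9}{\alpha_\rho\alpha_\nu T^4}\,\W^2(\mu,\nu)\,.
\end{align*}
\end{itemize}
\end{theorem}

This contains all of \cite[Theorem 1.1]{GT25}. The gradient bounds are of the same order as there. In the compact setting, the coefficients of the Hessian bound in \cite{GT25} are $R^4T^{-7/2}+d\,T^{-1}$ and $R^6T^{-5}$, which dominate $R^3T^{-3}$ and $R^4T^{-4}$. In the log-concave setting they are the ones above, with an additional term $d\,(\alpha_\rho\alpha_\nu)^{-1/2}T^{-2}$ in the first.

The estimates \eqref{eq:grad} and \eqref{eq:hess} are proved in Sections~\ref{sec:prelim} and~\ref{sec:proofs}, and the values of $\Lambda$ and $\Gamma$ in the two settings are computed in Appendix~\ref{app:examples}. Appendix~\ref{app:compare} is not used in the proof. It checks that our general constants are bounded by numerical multiples of those in \cite[Theorems 3.1 and 3.6]{GT25}, for every choice of the free parameters there.

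\subsection{Exponential convergence of Sinkhorn's iterates}

Sinkhorn's algorithm for the pair $(\rho,\mu)$ is the recursion $\varphi^{n+1}=U_\rho+\log P_Te^{-\psi^n}$, $\psi^{n+1}=U_\mu+\log P_Te^{-\varphi^{n+1}}$, which we suppose to be well defined. Let $\pi^{m,n}$ be the measure with density $p_T(x-y)e^{-\varphi^m(x)-\psi^n(y)}$. The first marginal of $\pi^{n+1,n}$ is $\rho$, and we call the second $\mu^{n+1,n}$. A probability measure $q$ satisfies Talagrand's inequality $\mathrm{TI}(\tau)$ if $\W^2(p,q)\leq2\tau\scrH(p|q)$ for every probability measure $p$.

\begin{corollary}\label{cor:sinkhorn}
Let $\rho,\mu$ be as in \ref{H1}, and assume \ref{H2} with $\mu$ in place of $\nu$. If $\mu^{n+1,n}$ satisfies $\mathrm{TI}(\tau)$, then the bounds \eqref{eq:grad} and \eqref{eq:hess} hold for $\varphi^{n+1}-\varphi^\mu$, with $\W(\mu,\nu)$ replaced by $\big(2\tau\scrH(\pi^\mu|\pi^{n+1,n})\big)^{1/2}$.
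\end{corollary}

The decay of this entropy is known. Let $N\geq2$. Suppose that $\varphi^n_0=-\log P_Te^{-\varphi^n}$ satisfies \ref{H2}(a) with a constant $\Lambda'$ for all $n\geq N-1$, and that $\mu^{n,n-1}$ satisfies $\mathrm{TI}(\tau)$ for all $n\geq N$. Then \cite[Theorem 1.3(ii)]{CCGT24} gives
\[
\scrH(\pi^\mu|\pi^{n+1,n})\leq\Big(1-\frac{T}{T+\tau\Lambda'}\Big)^{n-N+1}\scrH(\pi^\mu|\pi^{0,0})\,,\qquad n\geq N\,.
\]
Inserting this in Corollary~\ref{cor:sinkhorn} yields the rates of \cite[Theorem 1.2]{GT25}, which rest on the same entropy bound, now with dimension-free prefactors.

\subsection{The static point of view}

Up to powers of $T$, the gradient and the Hessian of $\varphi^\mu-\varphi^\nu$ at $x$ are the differences of the means and of the covariances of the conditional laws $\pi^\mu_x$ and $\pi_x^\nu$. We compare these laws through a third one, which is close to $\pi^\mu_x$ in Wasserstein distance and close to $\pi_x^\nu$ in entropy.

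Talagrand's inequality for $\pi_x^\nu$ would then finish the proof, but it can fail: it does so when $\nu$ has compact, disconnected support. However, \emph{convolving both laws with the same Gaussian does not change the difference of their means or of their covariances}. After a suitable convolution, $\pi^\nu_x$ is strongly log-concave by \ref{H2}(b), and Talagrand's inequality is available.

\subsection{Literature review}\mbox{}

\noindent\textbf{Quantitative stability.}
For bounded smooth costs, Carlier, Chizat and Laborde \cite{CCL24} proved Wasserstein stability of the potentials and of their derivatives, with constants exponential in $1/T$. Polynomial constants for the gradient are due to Divol, Niles-Weed and Pooladian \cite{DNWP25}, and \eqref{eq:grad} is essentially their result. We take from them the measures $P$ and $Q$ of Section~\ref{sec:entropy} and the intermediate conditional law; this gluing is related to the shadows of Eckstein and Nutz \cite{EN22}. The inequality in Lemma~\ref{lem:entropy} is also contained in their argument, where it comes from a symmetrized entropy and a transport inequality for tilt-stable measures. We derive it instead from an exact identity and from the computation \eqref{eq:bregman}, which is \cite[Lemma 2.1]{CCGT24}.

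The Hessian estimate is due to Greco and Tamanini \cite{GT25}. Their proof follows the first two derivatives of $\psi^\nu_t-\psi^\mu_t$ along the Schr\"odinger bridge by It\^o calculus. It also uses Girsanov's theorem, time reversal, and a bound on $\nabla^3\psi^\nu_t$ obtained through coupling by reflection.

\medskip

\noindent\textbf{Sinkhorn's algorithm.}
For convergence rates with unbounded marginals we refer to \cite{CDG23,CCGT24} and to the survey \cite{DMJ26}. The closest work to our second-order step is that of Del Moral \cite{DM25}. He bounds differences of conditional covariances by a Wasserstein coupling and Talagrand's inequality, and so obtains a short proof of the convergence of Sinkhorn Hessians. Lemma~\ref{lem:moments} is a variant of his covariance lemma, with an operator norm in place of a trace. His theorem does not yield Theorem~\ref{thm:main}, for two reasons. It assumes Talagrand's inequality for the conditional laws themselves. Its bound is also in terms of $\scrH(\pi^\mu|\pi^\nu)\geq\scrH(\mu|\nu)$, which $\W(\mu,\nu)$ does not control.

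\medskip

That a wide Gaussian convolution of a compactly supported measure is strongly log-concave is known, see \cite{BGMZ18}. What we add to these works is the use of such a convolution to compare covariances, the identity \eqref{eq:identity}, and the resulting proof.

\section{Preliminaries}\label{sec:prelim}

From now on we assume \ref{H1} and write $W=\W(\mu,\nu)$. The mean and the covariance matrix of a probability measure $q$ are $m(q)$ and $\Cov(q)$. We use two classical facts.
\begin{itemize}
\item Taking marginals does not increase $\scrH$. Convolving both arguments with the same probability measure increases neither $\scrH$ nor $\W$.
\item If a probability measure $q$ has an $\alpha$-log-concave density with $\alpha>0$, then
\begin{equation}\label{eq:classical}
\Cov(q)\leq\alpha^{-1}\,,\qquad \W^2(p,q)\leq2\alpha^{-1}\scrH(p|q)\quad\text{for all }p\,.
\end{equation}
These are the inequalities of Brascamp--Lieb \cite{BL76} and of Talagrand \cite{Tal96,OV00,BL00}.
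\end{itemize}

We also need the usual formulas for derivatives of potentials (cf.\ \cite{CP23}). Let $u=-\log P_re^{-h}$ with $r>0$. Then $|\cdot|^2/(2r)-u$ is a log-Laplace transform. It is therefore convex, and smooth in the interior of the convex set where it is finite. In that interior, differentiation under the integral gives
\begin{equation}\label{eq:laplace}
\nabla u(x)=\frac{x-m(q_x)}{r}\,,\qquad\nabla^2u(x)=\frac1r-\frac{\Cov(q_x)}{r^2}\,,
\end{equation}
where $q_x(\De y)\propto p_r(x-y)e^{-h(y)}\De y$.

By \eqref{eq:system}, the density of $\pi^\mu$ with respect to $\rho\otimes\mu$ is
\[
k^\mu(x,y)=p_T(x-y)\,e^{\psi^\mu_0(x)+\varphi^\mu_0(y)}\,,
\]
and the conditional law of $y$ given $x$ is $\pi^\mu_x=k^\mu(x,\cdot)\,\mu$. The same notation applies to $\nu$. The functions $\psi_0^\mu$ and $\psi_0^\nu$ are finite $\rho$-a.e., and the boundary of a convex set is Lebesgue negligible. Hence \eqref{eq:laplace} gives, for $\rho$-a.e.\ $x$,
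\begin{equation}\label{eq:differences}
\begin{aligned}
\nabla(\varphi^\mu-\varphi^\nu)(x)&=T^{-1}\big(m(\pi^\mu_x)-m(\pi^\nu_x)\big)\,,\\
\nabla^2(\varphi^\mu-\varphi^\nu)(x)&=T^{-2}\big(\Cov(\pi^\mu_x)-\Cov(\pi^\nu_x)\big)\,.
\end{aligned}
\end{equation}

\subsection{Entropic stability}\label{sec:entropy}

Let $\gamma(\De y\,\De z)$ be an optimal coupling for $\W(\mu,\nu)$, and define
\[
P=k^\mu(x,y)\,\rho(\De x)\,\gamma(\De y\,\De z)\,,\qquad Q=k^\nu(x,z)\,\rho(\De x)\,\gamma(\De y\,\De z)\,.
\]
Both are probability measures with $x$-marginal $\rho$ and $(y,z)$-marginal $\gamma$.

\begin{lemma}\label{lem:entropy}
Under \ref{H2}(a) we have $\scrH(P|Q)\leq2\Lambda W^2/T$.
\end{lemma}

\begin{proof}
Since $\varphi_0^\nu$ is finite, $k^\nu(\cdot,w)\rho$ is a probability measure for every $w\in\R^d$. So
\[
Q'=k^\nu(x,2y-z)\,\rho(\De x)\,\gamma(\De y\,\De z)
\]
is a probability measure too. By \ref{H2}(a) and \eqref{eq:laplace}, $\varphi_0^\nu$ has bounded Hessian and hence grows at most quadratically. Thus every term below is integrable under both $P$ and $Q$.

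As $y$ is the midpoint of $z$ and $2y-z$, the parallelogram law gives
\begin{align*}
F&:=\log\frac{k^\mu(x,y)^2}{k^\nu(x,z)\,k^\nu(x,2y-z)}\\
&\phantom{:}=2(\psi^\mu_0-\psi^\nu_0)(x)+2\varphi^\mu_0(y)-\varphi^\nu_0(z)-\varphi^\nu_0(2y-z)+\frac{|y-z|^2}{T}\,.
\end{align*}
This is a function of $x$ plus a function of $(y,z)$. Therefore $\int F\,\De P=\int F\,\De Q$, that is,
\begin{equation}\label{eq:identity}
\scrH(P|Q)+\scrH(P|Q')=\scrH(Q|Q')-2\,\scrH(Q|P)\,.
\end{equation}
In particular $\scrH(P|Q)\leq\scrH(Q|Q')$.

By \eqref{eq:laplace}, the mean of $k^\nu(\cdot,z)\rho$ is $z-T\nabla\varphi_0^\nu(z)$. Hence, for all $z,w\in\R^d$,
\begin{equation}\label{eq:bregman}
\begin{aligned}
\scrH\big(k^\nu(\cdot,z)\rho\,\big|\,k^\nu(\cdot,w)\rho\big)
&=\varphi^\nu_0(z)-\varphi^\nu_0(w)+\langle\nabla\varphi^\nu_0(z),w-z\rangle+\frac{|w-z|^2}{2T}\\
&\leq\frac{\Lambda}{2T}\,|w-z|^2\,,
\end{aligned}
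\end{equation}
where the inequality is \ref{H2}(a). Taking $w=2y-z$ and integrating against $\gamma$ gives $\scrH(Q|Q')\leq2\Lambda W^2/T$.
\end{proof}

\subsection{Gaussian smoothing}

\begin{lemma}\label{lem:smoothing}
Let $t$ be as in \ref{H2}(b) and let $s=T(T-t)/t$. For $\rho$-a.e.\ $x$, the measure $\pi^\nu_x*\cN_s$ has a $(\Gamma T)^{-1}$-log-concave density.
\end{lemma}

\begin{proof}
Let $Z\sim\pi_x^\nu$ and $G\sim\cN_s$ be independent, and put $V=(1-\frac tT)\,x+\frac tT\,(Z+G)$. Suppose that $t<T$. Given $Z=z$, the vector $V$ is Gaussian with mean $x+\frac tT(z-x)$ and covariance $\frac{t(T-t)}T\,\mathrm{Id}$. Its conditional density is thus the Brownian bridge density
\[
v\longmapsto p_t(v-x)\,p_{T-t}(z-v)/p_T(z-x)\,.
\]
Integrating against $\pi^\nu_x(\De z)=e^{\psi^\nu_0(x)}p_T(z-x)e^{-\psi^\nu(z)}\De z$, we find that $V$ has density
\[
v\longmapsto e^{\psi^\nu_0(x)}\,p_t(v-x)\,e^{-\psi^\nu_t(v)}\,.
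\]
This is also true for $t=T$, when $V=Z$. By \ref{H2}(b) the density is $\frac{T}{\Gamma t^2}$-log-concave. Since $Z+G$ is a translate of $\frac TtV$, its density is $\frac1{\Gamma T}$-log-concave.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The last ingredient is that means and covariances are controlled by $\W$.

\begin{lemma}\label{lem:moments}
Let $p,q\in\cP_2(\R^d)$ satisfy $\Cov(q)\leq\sigma^2$ and $\W(p,q)\leq w$. Then
\[
|m(p)-m(q)|\leq w\,,\qquad\HS{\Cov(p)-\Cov(q)}\leq2\sigma w+w^2\,.
\]
\end{lemma}

\begin{proof}
Choose $V\sim q$ and $V+\xi\sim p$ with $\E|\xi|^2\leq w^2$. The first bound is $|\E\xi|\leq w$. For the second, put $\bar V=V-\E V$ and $M=\E[\bar V\xi^\intercal]$, so that
\[
\Cov(p)-\Cov(q)=M+M^\intercal+\Cov(\xi)\,.
\]
We have $\HS{\Cov(\xi)}\leq\Tr\Cov(\xi)\leq w^2$. By the Cauchy--Schwarz inequality,
\[
\HS{M}^2=\E\langle M^\intercal\bar V,\xi\rangle\leq\big(\Tr(M^\intercal\Cov(q)M)\big)^{1/2}\,w\leq\sigma\HS{M}\,w\,,
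\]
and so $\HS M\leq\sigma w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_x=k^\mu(x,y)\gamma(\De y\,\De z)$ and $Q_x=k^\nu(x,z)\gamma(\De y\,\De z)$ be the conditional laws of $P$ and $Q$ given $x$, and set
\[
D(x)=\Big(\int|y-z|^2\,\De P_x\Big)^{1/2}+\big(2\Gamma T\,\scrH(P_x|Q_x)\big)^{1/2}\,.
\]
By Minkowski's inequality and Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:D}
\|D\|_{\rmL^2(\rho)}\leq W+\big(2\Gamma T\,\scrH(P|Q)\big)^{1/2}\leq LW\,.
\end{equation}

The $y$-marginal of $P_x$ is $\pi^\mu_x$, and the $z$-marginal of $Q_x$ is $\pi^\nu_x$. Call $\eta_x$ the $z$-marginal of $P_x$. Then
\[
\W^2(\pi_x^\mu,\eta_x)\leq\int|y-z|^2\,\De P_x\,,\qquad\scrH(\eta_x|\pi^\nu_x)\leq\scrH(P_x|Q_x)\,.
\]
Both inequalities persist when the three measures on the left-hand sides are convolved with the Gaussian $\cN_s$ of Lemma~\ref{lem:smoothing}. That lemma, \eqref{eq:classical} and the triangle inequality therefore give, for $\rho$-a.e.\ $x$,
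\[
\W(\pi^\mu_x*\cN_s,\pi^\nu_x*\cN_s)\leq D(x)\,,\qquad\Cov(\pi^\nu_x*\cN_s)\leq\Gamma T\,.
\]
The convolution leaves both means unchanged and adds $s\,\mathrm{Id}$ to both covariances. So \eqref{eq:differences} and Lemma~\ref{lem:moments} yield, $\rho$-a.e.,
\[
|\nabla(\varphi^\mu-\varphi^\nu)|\leq\frac DT\,,\qquad
\HS{\nabla^2(\varphi^\mu-\varphi^\nu)}\leq\frac{2\sqrt{\Gamma T}\,D+D^2}{T^2}\,.
\]
Integrating and using \eqref{eq:D} proves \eqref{eq:grad} and \eqref{eq:hess}.

It remains to insert the values found in Appendix~\ref{app:examples}. In the compact setting, $\Lambda=R^2/T$ and $\Gamma=4R^2/T$, so $L\leq5R^2/T$. In the log-concave setting, $\Lambda=(\alpha_\rho T)^{-1}$ and $\Gamma=(\alpha_\nu T)^{-1}$, so $L\leq3/(T\sqrt{\alpha_\rho\alpha_\nu})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sinkhorn}]
The measure $\mu^{n+1,n}$ has a density, and it lies in $\cP_2(\R^d)$ because it satisfies $\mathrm{TI}(\tau)$. The plan $\pi^{n+1,n}$ has product form. It is therefore the entropic plan between $\rho$ and $\mu^{n+1,n}$, with first potential $\varphi^{n+1}$. Apply Theorem~\ref{thm:main} with $(\mu^{n+1,n},\mu)$ in place of $(\mu,\nu)$, and use
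\[
\W^2(\mu,\mu^{n+1,n})\leq2\tau\scrH(\mu|\mu^{n+1,n})\leq2\tau\scrH(\pi^\mu|\pi^{n+1,n})\,.\qedhere
\]
\end{proof}

\appendix

\section{Explicit computations for $\Lambda$ and $\Gamma$}\label{app:examples}

The Hessian bounds below are standard (cf.\ \cite{CP23,CDG23,GT25}), and we include their proofs.

\subsection{Compactly supported marginals}

Let $\supp\rho\subseteq B_R(0)$. Then $e^{-\varphi^\nu}$ vanishes a.e.\ outside the ball. Thus $\varphi^\nu_0$, being finite at one point, is finite everywhere. The covariance in \eqref{eq:laplace} is at most $R^2$, so \ref{H2}(a) holds with $\Lambda=R^2/T$.

If $\supp\nu\subseteq B_R(0)$, the same argument gives $\nabla^2\psi^\nu_t\geq(T-t)^{-1}-R^2(T-t)^{-2}$ for $t<T$. Choose $t=T^2/(T+2R^2)$, so that $T-t=2R^2t/T$. Then
\[
\nabla^2\psi_t^\nu+\frac1t\geq\frac{T}{t(T-t)}-\frac{R^2}{(T-t)^2}=\frac{T^2}{4R^2t^2}\,,
\]
which is \ref{H2}(b) with $\Gamma=4R^2/T$.

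\subsection{Log-concave marginals}

Let $\nabla^2U_\rho\geq\alpha_\rho>0$. Since $|\cdot|^2/(2T)-\psi_0^\nu$ is convex, \eqref{eq:system} gives $\nabla^2\varphi^\nu\geq\alpha_\rho-T^{-1}$. For every $z$, the function $p_T(z-\cdot)e^{-\varphi^\nu}$ is then $\alpha_\rho$-log-concave, and in particular integrable. By \eqref{eq:classical} and \eqref{eq:laplace}, \ref{H2}(a) holds with $\Lambda=(\alpha_\rho T)^{-1}$.

If $\nabla^2U_\nu\geq\alpha_\nu>0$, then in the same way $\nabla^2\psi^\nu\geq\alpha_\nu-T^{-1}$. This is \ref{H2}(b) with $t=T$ and $\Gamma=(\alpha_\nu T)^{-1}$.

\section{Comparison with the constants of Greco and Tamanini}\label{app:compare}

The general estimates in \cite[Theorems 3.1 and 3.6]{GT25} read
\[
\|\nabla\varphi^\mu-\nabla\varphi^\nu\|_{\rmL^2(\rho)}^2\leq\frac{C^\delta_{\rho\nu}}{T^2}\,W^2\,,\qquad
\|\nabla^2\varphi^\mu-\nabla^2\varphi^\nu\|_{\rmL^1(\rho)}\leq A\,W+\frac{K}{T^2}\,W^2\,.
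\]
The constants depend on $\Lambda$, on parameters $0<\delta'<\delta<1$, and on lower bounds $\nabla^2\psi^\nu_t\geq\lambda_t$ for $t\in[0,T)$. Put $\ell=\delta'T$, $\bar\lambda=\max\{0,-\inf_{[0,\ell]}\lambda\}$, and
\[
C_{a,b}=T\Big(\int_{aT}^{bT}\exp\Big(2\int_{aT}^r\lambda_t\,\De t\Big)\De r\Big)^{-1}\,.
\]
Discarding nonnegative terms from the definitions in \cite{GT25} leaves
\begin{equation}\label{eq:GT}
\begin{gathered}
C^\delta_{\rho\nu}\geq C_{0,\delta}\Big(\frac{\delta}{1-\delta}+3\Lambda\Big)\,,\qquad
K\geq2C_{\delta',\delta}\Big(\frac{\delta}{1-\delta}+3\Lambda\Big)+12\,T\bar\lambda\Lambda\,,\\
A\geq\big(\ell^{-1/2}+2\ell^{1/2}\bar\lambda\big)\frac{\sqrt K}{T}\,.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:compare}
If $C^\delta_{\rho\nu}$ or $K$ is finite, then \ref{H2} holds with the same $\Lambda$ and with $\Gamma=9C_{0,\delta}$. For this choice,
\[
L^2\leq24\,C^\delta_{\rho\nu}\,,\qquad L^2\leq90\,K\,,\qquad\frac{2\sqrt\Gamma\,L}{T^{3/2}}\leq160\,A\,.
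\]
\end{proposition}

\begin{proof}
By \eqref{eq:laplace} we have $\lambda_t\leq(T-t)^{-1}$, and hence
\begin{equation}\label{eq:upper}
\exp\Big(2\int_{r_0}^r\lambda_t\,\De t\Big)\leq\Big(\frac{T-r_0}{T-r}\Big)^2\,,\qquad 0\leq r_0\leq r<T\,.
\end{equation}
Integrating gives $C_{a,\delta}\geq(1-\delta)/\delta$ for $0\leq a<\delta$.

Next, $\exp(2\int_0^r\lambda_t\,\De t)\geq e^{-2}$ for $r\leq\min\{\ell,1/\bar\lambda\}$. This implies
\begin{equation}\label{eq:C0}
C_{0,\delta}\leq e^2\,T\max\{\ell^{-1},\bar\lambda\}\,,\qquad C_{0,\delta}\leq e^2\max\{C_{\delta',\delta},T\bar\lambda\}\,.
\end{equation}
For the second bound, use the first if $\bar\lambda\ell>1$; otherwise restrict the integral defining $C_{0,\delta}$ to $[\ell,\delta T]$. By \eqref{eq:GT} and \eqref{eq:C0}, both $\Lambda$ and $\Gamma=9C_{0,\delta}$ are finite.

Suppose that \ref{H2}(b) fails for this $\Gamma$. Then $\lambda_t<\frac{T}{\Gamma t^2}-\frac1t$ for all $t\in(0,T)$. Let $t_0=T/(1+\Gamma)$, so that $T-t_0=\Gamma t_0$ and $t_0^{-1}-T^{-1}=\Gamma/T$. Using \eqref{eq:upper} up to time $t_0$ and the last bound afterwards, we get for $r\in[t_0,T)$
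\[
\exp\Big(2\int_0^r\lambda_t\,\De t\Big)\leq\Big(\frac{T}{T-t_0}\Big)^2\,\frac{t_0^2}{r^2}\,\exp\Big(\frac{2T}{\Gamma}\Big(\frac1{t_0}-\frac1r\Big)\Big)\leq\frac{e^2T^2}{\Gamma^2r^2}\,.
\]
Consequently
\[
\frac{9T}{\Gamma}=\frac{T}{C_{0,\delta}}\leq\int_0^{t_0}\frac{T^2}{(T-r)^2}\,\De r+\int_{t_0}^T\frac{e^2T^2}{\Gamma^2r^2}\,\De r=\frac{(1+e^2)\,T}{\Gamma}\,.
\]
This is impossible because $1+e^2<9$. So \ref{H2}(b) holds.

Finally, $L^2\leq2+8\Lambda\Gamma=2+72\Lambda C_{0,\delta}$. On the other hand, \eqref{eq:GT}, \eqref{eq:C0} and the bound $C_{a,\delta}\geq(1-\delta)/\delta$ give
\[
C^\delta_{\rho\nu}\geq1+3\Lambda C_{0,\delta}\,,\qquad K\geq2+6e^{-2}\Lambda C_{0,\delta}\,.
\]
This proves the first two inequalities. By \eqref{eq:C0} we also have $\sqrt{\Gamma/T}\leq3e\,(\ell^{-1/2}+2\ell^{1/2}\bar\lambda)$. Hence $2\sqrt\Gamma\,L\,T^{-3/2}\leq6e\sqrt{90}\,A\leq160\,A$.
\end{proof}

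\end{document}
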